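\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\greedy}{\mathsf{Greedy}}
\newcommand{\eps}{\epsilon}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Optimal Randomized Composable Core-sets for\\ Distributed Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common way to maximize a monotone submodular function over a large data set is to distribute the items at random, let each machine select a small {\em core-set}, and solve the problem on the union of the core-sets. For a cardinality constraint $k$, Mirrokni and Zadimoghaddam showed that this union can preserve a $2-\sqrt2\approx0.585$ fraction of the optimum, and that a $0.545$-approximate solution can be extracted from it efficiently. Both results send each item to many machines. They asked whether core-sets can reach $1-1/e$.

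We answer this question in the negative and determine both constants. The optimal factor of a randomized composable core-set is $2-\sqrt2$, and the optimal factor of a polynomial-time two-round algorithm is
$$\rho=\frac{4e-5-\sqrt{8e^2-28e+25}}{2e}=0.56002\ldots$$
One algorithm comes within $\eps$ of both, with core-sets of size $k\cdot\mathrm{poly}(1/\eps)$ and {\em no duplication} of items. The best previous factor without duplication was $1/2$. The matching impossibility results are unconditional. We also show that $1-1/e$ is attainable for coverage functions, and that the greedy algorithm, with size $k$ and no duplication, is a $(1/2-o(1))$-approximate core-set. This improves the original bound of $1/3$ and is tight.
\end{abstract}

\section{Introduction}
When a data set is too large for one machine, one can split it, summarize each piece separately, and optimize over the union of the summaries. For submodular maximization, no small summary of this kind gives a constant factor if an adversary chooses the split~\cite{IMMM14}. A random split behaves much better. Mirrokni and Zadimoghaddam~\cite{MZ15} formalized this with randomized composable core-sets, and Barbosa et al.~\cite{BENW15} independently analyzed the greedy algorithm on a random partition. These works left gaps between the achievable factors and the sequential bound $1-1/e$. In this paper we find the exact factors for monotone functions.

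\subsection{Preliminaries}\label{sec:prelim}
{\bf\noindent Submodular Functions.} Let $\NN$ be a set of $n$ items, and let $f$ be a non-negative monotone submodular function on $\NN$, given by a value oracle. Write $\Delta(x,X)=f(X\cup\{x\})-f(X)$ and $f_k(X)=\max\{f(S):S\subseteq X,\ |S|\le k\}$. We fix an optimal set $O$, so $|O|\le k$ and $\opt:=f(O)=f_k(\NN)$. Subtracting $f(\emptyset)$ only makes approximation harder, so we assume $f(\emptyset)=0$. Algorithm $\greedy$ repeatedly adds an item of largest marginal value, and breaks ties by a fixed order on $\NN$.

\medskip{\bf\noindent Randomized Composable Core-sets.} In a {\em random clustering of multiplicity $C$}, each item independently goes to a uniformly random set of $C$ out of $m$ machines. Let $T_i$ be the input of machine $i$. A machine can evaluate $f$ only on subsets of its input. For $C=1$ the clustering is a random partition.

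\begin{definition}[\cite{MZ15}]
Let $\alg$ be a possibly randomized algorithm that maps each set $T$ to a subset of at most $k'$ items, and let $U=\bigcup_i\alg(T_i)$. It is an {\em $\alpha$-approximate randomized composable core-set} of size $k'$ and multiplicity $C$ if $\E[f_k(U)]\ge\alpha\,\opt$.
\end{definition}

{\bf\noindent Distributed Approximation Algorithm.} In a second round, a coordinator receives $U$ and some short messages from the machines, and outputs a set $S\subseteq U$ of at most $k$ items. The {\em distributed approximation factor} is $\E[f(S)]/\opt$. It can be smaller than the core-set factor, since the best subset of $U$ may be hard to find.

\subsection{Applications and Motivations}
With $m=\sqrt{n/k}$ machines, a core-set of size $O(k)$ and constant multiplicity gives a two-round MapReduce algorithm with memory $O(\sqrt{nk})$ per machine and total communication $O(n)$~\cite{MZ15}. Multiplicity one is the most useful case, because randomly sharded data can then be summarized where it is stored. With $O(1/\eps)$ rounds one can reach $1-1/e-\eps$~\cite{BENW16,LV19}, and Liu and Vondr\'ak~\cite{LV19} asked whether many rounds are needed. Our results show that two rounds, in the sense of Section~\ref{sec:hard}, do not suffice.

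\subsection{Our Contributions}
\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Source & Size & Multiplicity & U/L & Core-set Factor & Distributed Approx.\\ \hline\hline
\cite{MZ15} & $k$ & $1$ & L & $1/3$ & $0.27$\\
\cite{BENW15} & $k$ & $1$ & L & $0.387$ (implicit) & $0.316$\\
\cite{LV19} & -- & $1$, shared sample & L & -- & $1/2$\\
\cite{MZ15} & $3.83k$ & $O_\eps(1)$ & L & $2-\sqrt2$ & $0.545$\\
\cite{MZ15}, coverage & $\mathrm{poly}(k)$ & $O(1)$ & U & $1-1/e$ & --\\ \hline\hline
Theorem~\ref{thm:greedy} & $k$ & $1$ & L & $1/2$ & --\\
Theorem~\ref{thm:main} & $O_\eps(k)$ & $1$ & L & $2-\sqrt2$ & $\rho\approx0.560$\\
Theorem~\ref{thm:main} & $k$ & $O_\eps(1)$ & L & $2-\sqrt2$ & $\rho\approx0.560$\\
Theorem~\ref{thm:hard} & $o(n/m)$ & $o(m)$ & U & $2-\sqrt2$ & $\rho\approx0.560$\\
Theorem~\ref{thm:cov}, coverage & $O_\eps(k)$ & $1$ & L & $1-1/e$ & --\\ \hline
\end{tabular}
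\caption{Previous and new results. ``L'' marks an algorithm and ``U'' an impossibility result. The last column is for polynomial time. Terms $\eps$, $O(1/k)$ and $O(1/\sqrt m)$ are omitted.}\label{tab}
\end{table}

Table~\ref{tab} lists our results. We begin with $\greedy$ on a random partition. Section~\ref{sec:greedy} shows that it is a $(1/2-O(1/\sqrt m))$-approximate core-set of size $k$. This matches the upper bound for $\greedy$ in~\cite[Theorem 3.1]{MZ15}.

Section~\ref{sec:hard} gives two impossibility results. No core-set beats $2-\sqrt2$, even with unlimited computation. This settles the first open problem of~\cite{MZ15}, where the bound was known only for $\greedy$. Moreover, a coordinator that makes subexponentially many queries cannot beat $\rho$. The hard instance hides one part of the optimum from the machines and another part from the coordinator.

Our main result, in Section~\ref{sec:main}, is an algorithm that matches both bounds. It replaces $\greedy$ by a local search whose potential is read off from the hard instance. It works for every $k$, either with multiplicity one and size $O_\eps(k)$, or with size $k$ and multiplicity $O_\eps(1)$. A different potential gives a $(1-1/e-\eps)$-approximate core-set for coverage functions, which matches~\cite[Theorem 3.3]{MZ15}.

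\subsection{Other Related Work}
{\bf\noindent Submodular Maximization in MapReduce.} Distributed greedy algorithms were studied by Kumar et al.~\cite{KMVV13} and Mirzasoleiman et al.~\cite{MKSK13}. Barbosa et al.~\cite{BENW15} proved a distributed factor of $(1-1/e)/2$ without duplication, and their argument gives a core-set factor of $(e-1)/(2e-1)$. Liu and Vondr\'ak~\cite{LV19} obtained $1/2-\eps$ in two rounds, duplicating only a small shared sample. To our knowledge, $0.545$ has remained the best two-round factor.

\medskip{\bf\noindent The Constant $2-\sqrt2$.} This constant also appears in a streaming lower bound of Huang et al.~\cite{HKMY22}. Recently Fu, Zhang and Tao~\cite{FZT26} proved that it is the polynomial-query threshold for submodular maximization with constant recourse, and that coverage functions admit $1-1/e$ in that model. These are the closest works to ours. The linear and quadratic profiles in our hard instance are those of~\cite{MZ15,HKMY22,FZT26}. Hiding a set until a heavy item reveals it is the mechanism of~\cite{HKMY22,FZT26}, and Theorem~\ref{thm:hard}(a) carries it over to core-sets. The supporting-line argument for $2-\sqrt2$ appears in~\cite{FZT26}. The second hidden set and the threshold $\rho$ are new here.

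\medskip{\bf\noindent Techniques.} Hiding by symmetry is standard~\cite{V13}. Local search on averages over random subsets is due to Filmus and Ward~\cite{FW14}; see also~\cite{HMM26}. Splitting the optimum into items that would and would not be selected comes from~\cite{MZ15,BENW15}, and completing a partial solution greedily comes from~\cite{MZ15}. Keeping the items that would change the solution of a sample goes back to Clarkson~\cite{C95} and is used in~\cite{KMVV13}.

\subsection{More Notation}\label{sec:notation}
We use three standard facts.
\begin{itemize}
\item[(F1)] If a random set $X'\subseteq X$ contains each item with probability at least $p$, then $\E[f(X')]\ge pf(X)$. No independence is needed. In particular, $f(X)\le\max\{1,|X|/k\}f_k(X)$.
\item[(F2)] Suppose $\greedy$ starts from $B$ and adds $j$ items of $U$. Its value is at least $(1-\frac1e)f(R\cup B)+\frac1ef(B)$ for every $R\subseteq U$ with $|R|\le j$~\cite{NWF78}.
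\item[(F3)] A binomial or hypergeometric variable of mean $\mu$ is at least $a$ with probability at most $e^{-a/6}$ if $a\ge2\mu$. It is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{itemize}
Our two constants belong to one family. For $c\in\{0,1/e\}$, let $\tau=\tau_c$ be the positive root of $(1-2c)(\tau^2-2)=c(\tau+1)$, and put
$$\alpha=\frac{1-2c}{\tau+1},\qquad \omega_c(t)=\alpha\One[t\le\tau]+c\One[t\le1],\qquad \rho_c=\int_0^\tau\omega_c=\alpha\tau+c=1-c-\alpha.$$
Then $\tau_0=\sqrt2$ and $\rho_0=2-\sqrt2$, while $\tau_{1/e}=2.6650\ldots$ and $\rho_{1/e}=\rho$.

\begin{lemma}\label{lem:jensen}
If $h$ is concave on $[0,\tau]$, then $\int_0^\tau\omega_ch+\alpha h(\tau)\le(1-c)h(1)$. Equality holds if $h$ is affine.
\end{lemma}
\begin{proof}
For $h=1$ the left side is $\alpha(\tau+1)+c=1-c$. For $h(t)=t-1$ it is $\frac12(\alpha(\tau^2-2)-c)=0$. This proves the affine case. A concave $h$ lies below a supporting line at $t=1$.
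\end{proof}

\section{Greedy Core-sets for Submodular Maximization}\label{sec:greedy}
In this section each item goes to one machine, and machine $i$ outputs the set $S_i$ of the first $k$ items chosen by $\greedy$ on $T_i$. If $|T_i|<k$, we pad $S_i$ with dummy items of value zero.

\begin{theorem}\label{thm:greedy}
For all $k$ and $m$, $\greedy$ is a $\left(\frac12-\frac3{2\sqrt m}\right)$-approximate randomized composable core-set of size $k$ and multiplicity $1$.
\end{theorem}

Let $S_j^t$ be the first $t$ items of $S_j$, with $S_j^t=S_j$ for $t\ge k$. Let $\gamma_{j,1}\ge\dots\ge\gamma_{j,k}$ be the marginal gains on machine $j$. Let $D_j$ be the set of $o\in O$ that $\greedy$ does not select from $T_j\cup\{o\}$. For $o\in D_j$, the output of machine $j$ is the same with or without $o$, and $\Delta(o,S_j^{t-1})\le\gamma_{j,t}$ for $1\le t\le k$.

Order $O$ arbitrarily, let $O^o$ be the items preceding $o$, and put $w_o=\Delta(o,O^o)$. Then $\sum_ow_o=\opt$, and telescoping gives, for every set $S$,
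\begin{equation}\label{eq:tele}
f(S)+\sum_{o\in O}\Delta(o,O^o\cup S)=f(O\cup S)\ge\opt.
\end{equation}
The next lemma says that valuable rejected items force the early gains to be large.

\begin{lemma}\label{lem:excess}
Let $1\le t\le k$ and $y=\gamma_{j,t}$. Then $f(S_j^t)\ge ty+\sum_{o\in D_j}(w_o-y)_+^2/(2w_o)$, where terms with $w_o=0$ are zero.
\end{lemma}
\begin{proof}
For $v\ge y$, let $a(v)<t$ be the number of gains that exceed $v$. Every $o\in D_j$ has marginal value at most $v$ with respect to $S_j^{a(v)}$. By~\eqref{eq:tele} and submodularity,
$$f(S_j^{a(v)})\ge\sum_{o\in O}\left(w_o-\Delta(o,O^o\cup S_j^{a(v)})\right)\ge\sum_{o\in D_j}(w_o-v)_+.$$
If $y=0$, take $v=0$. Otherwise, use $\gamma-y=\gamma\int_y^\gamma yv^{-2}dv$ for each of the first $t$ gains:
$$f(S_j^t)-ty=\int_y^\infty\frac y{v^2}f(S_j^{a(v)})\,dv\ge\sum_{o\in D_j}\int_y^\infty\frac y{v^2}(w_o-v)_+\,dv.$$
For $w_o>y$ the last integral is $w_o-y-y\ln\frac{w_o}y=\int_y^{w_o}\frac{v-y}v\,dv\ge\frac{(w_o-y)^2}{2w_o}$.
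\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Let $R=O\cap U$ and $t=|O\setminus R|$. Independently of the partition, choose a uniformly random machine $j$ and an integer $\xi\ge0$ with $\Pr[\xi=i]=p(1-p)^i$, where $p=1/(1+k/\sqrt m)$. Thus $\E\xi=k/\sqrt m$ and $pk\le\sqrt m$. Put $S=S_j^{t+\xi}$ and $d_o=\Delta(o,O^o\cup S)$. Since $|S\cup R|\le k+\xi$, (F1) gives
$$(1+\xi/k)f_k(U)\ge f(S\cup R)\ge f(S)+\sum_{o\in R}d_o.$$
Double this inequality. Bound one copy of $f(S)$ by~\eqref{eq:tele}, and the other by $f(S)\ge f(S_j^t)$ and Lemma~\ref{lem:excess}. We obtain
\begin{equation}\label{eq:gamma}
2(1+\xi/k)f_k(U)\ge\opt+\sum_{o\in O}\Gamma_o,\qquad
\Gamma_o=\begin{cases}d_o&o\in R,\\ \gamma_{j,t}+\One[o\in D_j]\frac{(w_o-\gamma_{j,t})_+^2}{2w_o}-d_o&o\notin R.\end{cases}
\end{equation}
We claim that $\E\Gamma_o\ge-w_o(1+pk)/m$. This is clear if $w_o=0$, so let $w=w_o>0$.

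Fix the machines of all items other than $o$. This determines $J=\{i:o\in D_i\}$; let $q=|J|/m$. Consider the run in which $o$ is absent. Let $t_0-1$ be the number of items of $O\setminus\{o\}$ that it does not select. In this run, put $y_j=\gamma_{j,t_0}$ and $\bar d_j=\E_\xi\Delta(o,O^o\cup S_j^{t_0+\xi})$.

With probability $q$, item $o$ goes to a machine in $J$. Then $o\notin R$, no output changes, and $t=t_0$. Otherwise $o\in R$, and only the output of the machine of $o$ changes. Hence $t\le t_0+\kappa$, where $\kappa$ counts the other items of $O$ on that machine. Conditioned on $\xi\ge\kappa$, the variable $\xi$ is distributed as $\kappa+\xi$, and $\Pr[\xi<\kappa]\le p\kappa$. So $\E_\xi d_o\ge\bar d_j-p\kappa w$ unless $j$ is the machine of $o$, which has probability $1/m$. Since $\E\kappa\le k/m$,
$$\E\Gamma_o+\frac{w(1+pk)}m\ \ge\ \avg_j\left[(1-2q)\bar d_j+qy_j+q\One[j\in J]\frac{(w-y_j)_+^2}{2w}\right].$$
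The right side is non-negative if $q\le1/2$, so suppose $q>1/2$. For $j\notin J$ the bracket is at least $-(2q-1)w$. For $j\in J$ we have $\bar d_j\le\bar y:=\min\{y_j,w\}$, so the bracket is at least
$$(1-q)\bar y+\frac{q(w-\bar y)^2}{2w}\ge(1-q)w-\frac{(1-q)^2w}{2q}.$$
The average is therefore at least $(1-q)w\left(q-\frac{1-q}2-(2q-1)\right)=\frac12(1-q)^2w\ge0$. This proves the claim.

Taking expectations in~\eqref{eq:gamma} gives $2(1+1/\sqrt m)\,\E[f_k(U)]\ge(1-2/\sqrt m)\opt$, and the theorem follows.
\end{proof}

\section{Hardness Results for Randomized Core-sets}\label{sec:hard}
We prove the impossibility results in a model that is more general than core-sets. A {\em $\theta$-bounded two-round algorithm} allocates the items to at most $2^{\theta k}$ machines, by any random rule that does not depend on $f$. Duplication is allowed, but with probability at least $1-\theta$ every machine holds at most $\theta n$ items. Each machine may make any number of queries on subsets of its input. The machines then send arbitrary messages to the coordinator, and forward a set $U$ of at most $\theta n$ items in total. The coordinator may query $f$ on any sets, and must output $S\subseteq U$ with $|S|\le k$.

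\begin{theorem}\label{thm:hard}
For every $\eps>0$ there is $\theta>0$ such that the following holds for all $k\ge1/\theta$, all $n\ge k/\theta$, and every $\theta$-bounded two-round algorithm.
\begin{itemize}
\item[(a)] For some monotone submodular $f$, we have $\E[f_k(U)]\le(2-\sqrt2+\eps)\opt$.
\item[(b)] If the coordinator makes at most $2^{\theta k}$ queries, then for some monotone submodular $f$ we have $\E[f(S)]\le(\rho+\eps)\opt$.
\end{itemize}
\end{theorem}

By (F3), the theorem applies to every randomized composable core-set with $m\le2^{\theta k}$, multiplicity $C\le\theta m/2$ and size $k'\le\theta n/m$. In particular, $k'$ can be any function of $k$ and $m$.

\medskip{\bf\noindent The Instance.} Fix a small $\delta>0$ and let $\theta=\delta^3/12$. Each part of the theorem will specify $\tau\in\{\tau_0,\tau_{1/e}\}$ and integers $k_1,k_2\ge\delta k$ with $k_1+k_2=k$. Put $M=1+\tau+\tau^2/2$, and for $t\ge0$ define
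$$\psi(t)=\begin{cases}1+\tau-t&t\le\tau,\\e^{\tau-t}&t\ge\tau,\end{cases}\qquad\phi(t)=\tfrac12(\tau-t)_+^2,\qquad h=M-\psi,\qquad g=h-\phi.$$
The function $\psi$ is positive, decreasing and continuously differentiable. Also $g(0)=0$, $g'=\psi$, and $h(t)=\tau^2/2+t$ on $[0,\tau]$.

Choose a uniformly random set $H$ of $\lceil k_1/\delta^2\rceil\le n/2$ {\em heavy} items. Then choose uniformly random sets $Y\subseteq\NN\setminus H$ of size $k_2$ and $Z\subseteq H$ of size $k_1$. For $S\subseteq\NN$, put
$$x=\frac{|S\setminus(H\cup Y)|}{k_2},\qquad y=\frac{|S\cap Y|}{k_2},\qquad v=\frac{|S\cap(H\setminus Z)|}{k_1},\qquad z=\frac{|S\cap Z|}{k_1}.$$
Let $\chi(z)=e^{-z}$ for $z\le\delta$, and $\chi(z)=e^{-\delta}(1+\delta-z)$ for $\delta\le z\le1$. Define $q(S)=\min\{1-\delta,\ 1-e^{-v}\chi(z)\}$ and $f(S)=F(x,y,q(S))$, where
$$F(x,y,q)=g(x+\min\{y,\delta\})+(y-\delta)_+\psi(x+\delta)+\min\{q,\delta\}\frac{\tau^2}2+(q-\delta)_+\phi(x+\delta).$$
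A machine will see too few items of $H$ and $Y$ to recognize $Y$. The coordinator can recognize $Y$, but by then it has been discarded, and the coordinator cannot find $Z$.

\begin{lemma}\label{lem:instance}
The function $f$ is monotone and submodular, $f(\emptyset)=0$, and $\opt\ge M-O(\delta)$.
\end{lemma}
\begin{proof}
For $x\ge0$ and $y,q\in[0,1]$, the partial derivatives of the continuous function $F$ are
\begin{align*}
F_x&=\psi(x+\min\{y,\delta\})+(y-\delta)_+\psi'(x+\delta)-(q-\delta)_+(\tau-x-\delta)_+,\\
F_y&=\psi(x+\min\{y,\delta\}),\\
F_q&=\tau^2/2\ \text{ for }q<\delta,\qquad F_q=\phi(x+\delta)\ \text{ for }q>\delta.
\end{align*}
Both $F_y$ and $F_q$ are non-negative and non-increasing in every variable. The function $F_x$ is non-increasing in $y$ and $q$, and continuous in $x$. If $x+\delta<\tau$, its $x$-derivative is $-1+(q-\delta)_+\le0$. If $x+\delta>\tau$, this derivative is $\psi'(x+y)\le0$ for $y\le\delta$, and $-(1+\delta-y)e^{\tau-x-\delta}\le0$ for $y>\delta$. So $F_x$ is non-increasing in $x$. It tends to $0$ as $x\to\infty$, so it is non-negative.

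The functions $e^{-v}$ and $\chi(z)$ are non-negative, decreasing and convex. Hence $q(S)$ is a monotone submodular function of $S$. The marginal value of an item under $f$ is an integral of $F_x$, $F_y$ or $F_q$ over an interval. As $S$ grows, that interval moves right and gets no longer, and the other two arguments of $F$ do not decrease. So marginal values are non-negative and non-increasing.

Finally, $f(\emptyset)=F(0,0,0)=0$ and $f(Y\cup Z)=F(0,1,1-\delta)=\psi(0)+\phi(0)-O(\delta)=M-O(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
All the instances are isomorphic, so it suffices to bound the expectations over the random instance. Fix the randomness of the algorithm, and assume that every machine holds at most $\theta n$ items. Events of probability $O(\delta)$, such as the failure of this assumption, contribute only $O(\delta)\opt$. Note that $2^{\theta k}e^{-\delta^2k/6}\le\delta$.

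{\em The first round.} Call a set {\em light} if it has at most $\delta k_2$ items of $Y$ and at most $\delta k_1$ items of $H$. On light sets $q\le\delta$, and $f$ agrees with the monotone submodular function
$$f_0(S)=g\left(|S\setminus H|/k_2\right)+\frac{\tau^2}2\left(1-e^{-|S\cap H|/k_1}\right),$$
which depends only on $H$. A machine expects at most $2\theta k_2\le\delta k_2/2$ items of $Y$, and at most $\theta|H|\le\delta k_1/2$ items of $H$. By (F3) and a union bound, all inputs $T_i$ are light with probability $1-O(\delta)$. In that case the first round runs as it would on $f_0$.

The set $U_0$ forwarded on $f_0$ has at most $\theta n$ items and is determined by $H$. By (F3) again, $|U_0\cap Y|\le\delta k_2$ with probability $1-O(\delta)$. Condition on $H$ and $Y$ for which both events hold; the set $Z$ is still uniform. Now $U=U_0$, so every $S\subseteq U$ has $y\le\delta$. With $t=x+y$, it follows that
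\begin{equation}\label{eq:upper}
f(S)\le g(t)+q(S)\phi(t)+O(\delta)=h(t)-(1-q(S))\phi(t)+O(\delta).
\end{equation}

{\em Part (a).} Take $\tau=\sqrt2$ and $k_1=\lceil\delta k\rceil$. If $|S|\le k$ then $t\le k/k_2=1+O(\delta)$. So~\eqref{eq:upper} gives $f_k(U)\le h(1)+O(\delta)=2+O(\delta)$. Since $M=2+\sqrt2$, the ratio is at most $2-\sqrt2+O(\delta)$.

{\em Part (b).} Take $c=1/e$, $\tau=\tau_c$, $s=2(e+\tau-1)/(\tau-1)^2=3.162\ldots$ and $k_1=\lceil k/(1+s)\rceil$. Let $u=v+z$, and define $f_1$ like $f$ but with $q$ replaced by $q_1=\min\{1-\delta,1-e^{-u}\}$. The function $f_1$ is monotone submodular, agrees with $f_0$ on light sets, and does not depend on $Z$.

Fix a set $S$. If $u\ge\ln(1/\delta)$, then $q=q_1=1-\delta$, because $\chi(z)\le e^{-z}$. Otherwise $\E z\le\delta^2\ln(1/\delta)\le\delta/2$. Then, except with probability $e^{-\delta^2k/6}$, we have $z\le\delta$ and again $q=q_1$. The queries and the output of the coordinator in the run on $f_1$ do not depend on $Z$. By a union bound, $q=q_1$ on all of these sets with probability $1-O(\delta)$. The runs on $f$ and $f_1$ then coincide, and the output has $1-q(S)\ge e^{-u}$.

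The size constraint $k_2t+k_1u\le k$ gives $t\le4/3$ and $u\le1+s(1-t)+O(1/k)$. By~\eqref{eq:upper},
$$f(S)\le\Psi(t)+O(\delta),\qquad\Psi(t)=\frac{\tau^2}2+t-\frac12(\tau-t)^2e^{s(t-1)-1}.$$
With $a=s(\tau-t)$ we have $\Psi''(t)=-\frac12(a^2-4a+2)e^{s(t-1)-1}$. This is negative on $[0,4/3]$, where $a>4$. The choice of $s$ makes $\Psi'(1)=0$. Thus $\Psi(t)\le\Psi(1)=(1-c)h(1)+cg(1)$.

It remains to evaluate this number. We have $g'=M-h$ and $g(\tau)=h(\tau)$, and $h$ is affine on $[0,\tau]$. So Lemma~\ref{lem:jensen} gives
$$\rho M=\int_0^\tau\omega_c(h+g')=\int_0^\tau\omega_ch+\alpha h(\tau)+cg(1)=(1-c)h(1)+cg(1).$$
Hence $f(S)\le\rho M+O(\delta)$. Taking $\delta$ small in terms of $\eps$ proves both parts.
\end{proof}

\section{Optimal Randomized Core-sets for Monotone Submodular Maximization}\label{sec:main}
We now match both bounds of Theorem~\ref{thm:hard}.

\begin{theorem}\label{thm:main}
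For every $\eps\in(0,1/2]$ and $k\ge1$, there is a $(2-\sqrt2-\eps)$-approximate randomized composable core-set with each of the following parameters:
\begin{itemize}
\item[(i)] multiplicity $1$ and size $O(k\eps^{-4}\log\frac1\eps)$, for any $m\ge1$;
\item[(ii)] size $k$ and multiplicity $C=O(\eps^{-3}\log\frac1\eps)$, for any $m\ge C$.
\end{itemize}
In both cases there is a post-processing algorithm with distributed approximation factor $\rho-\eps$. All the algorithms run in time polynomial in $n$, $k$ and $1/\eps$.
\end{theorem}

We prove the theorem with error $O(\eps)$, and it follows by rescaling $\eps$. Subsection~\ref{sec:search} builds a partial solution that substitutes for the optimal items a machine would reject. Subsection~\ref{sec:post} completes that solution. Subsections~\ref{sec:one} and~\ref{sec:k} ensure that the other optimal items reach the coordinator.

\subsection{Local Search on One Machine}\label{sec:search}
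A {\em search} has three parameters: integers $\ell\in[1,k]$ and $b\ge2$, and a measure $\nu$ on $(0,\min\{b,3\}]$ of total mass at most $1$. It maintains a list $A=(a_1,\dots,a_{b\ell})$ of items, with repetitions allowed. An empty slot holds a dummy item. The dummy has marginal value zero, belongs to every input, and comes last in the tie-breaking order.

Let $A_{-i}$ be $A$ with slot $i$ emptied. Let $A(p)$ be the set of items obtained by keeping each slot independently with probability $p$. Define
$$g_A(t)=\E f(A(t/b)),\qquad\Phi(A)=\int\frac bt\,g_A(t)\,d\nu(t),\qquad\sigma_i(x)=\int\E\,\Delta(x,A_{-i}(t/b))\,d\nu(t).$$
Replacing $a_i$ by $x$ changes $\Phi$ by $\sigma_i(x)-\sigma_i(a_i)$. Differentiating $g_A$ gives
\begin{equation}\label{eq:deriv}
\avg_i\sigma_i(a_i)=\frac1\ell\int g_A'\,d\nu.
\end{equation}
By (F1), $g_A(t)\le(1+t\ell/k)\opt\le4\opt$ for $t\le3$. Hence $\Phi\le I\eta$, where
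$$\eta=\frac{\eps\,\opt}k,\qquad I=\left\lceil\frac{4bk}\eps\int\frac{d\nu(t)}t\right\rceil.$$
On an input set $P$, the search starts with the empty list and performs the following step $I$ times.
\begin{enumerate}
\item Draw fresh samples, each consisting of a value $t$ from the normalized measure $\nu$ and a set of slots kept with probability $t/b$. Use them to form empirical estimates $\hat\sigma_i(x)$ of $\sigma_i(x)$.
\item Choose a slot $i$ that minimizes $\hat\sigma_i(a_i)$.
\item Rank the items by $\hat\sigma_i(x)$, with ties broken by the fixed order. {\em Pick} the highest-ranked $x\in P$ and put it in slot $i$. The {\em estimated gain} of the step is $\hat\sigma_i(x)-\hat\sigma_i(a_i)$.
\end{enumerate}
The {\em result} of the search is the list just before a step of smallest estimated gain. Its {\em candidate} $B$ is the set of items in $\ell$ uniformly chosen distinct slots of the result. We also allow $\ell=0$, which takes no steps and has $B=\emptyset$.

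Let $d=\lceil\eps k\rceil$. Our {\em selection rule} runs one search for each $c\in\{0,1/e\}$ and each $\ell$ in the grid $\{\min\{jd,k\}:j=0,1,\dots\}$. It uses $b=3$ and the measure $\nu$ with density $\omega_c$ on $[\eps,\tau_c]$. There are $J=O(1/\eps)$ searches. Fix an integer $K=O(k\eps^{-2}\log\frac1\eps)$ that is at least their total number of steps, at least $Jk$, and at least $8/\eps$.

The samples of step 1 do not depend on $P$, and we call them the {\em seed}. All marginal values lie in $[0,\opt]$. By Hoeffding's inequality, $O((k/\eps)^2\log(nkK/\eps))$ samples per step ensure the following for every fixed $P$. With probability at least $1-\eps$, all the estimates $\hat\sigma_i(x)$, over all steps, slots and $x\in\NN$, have error at most $\eta$. We then call the run {\em accurate}.

An item $x$ {\em survives} $P$ if the rule, run on $P\cup\{x\}$ with the same seed, picks $x$ at some step. This depends only on $P\setminus\{x\}$ and the seed. Equivalently, at some step of the run on $P$, item $x$ ranks at least as high as the picked item. Indeed, the two runs agree until the first such step.

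\begin{lemma}\label{lem:local}
In an accurate run, let $A$ be the result of a search with $\ell\ge1$. Let $D$ be a set of at most $\ell$ items that do not survive. Then
$$\sum_{o\in D}\int\E\,\Delta(o,A(t/b))\,d\nu\le\int g_A'\,d\nu+5\eps\,\opt.$$
\end{lemma}
\begin{proof}
The true changes of $\Phi$ sum to at most $I\eta$, so some step has estimated gain at most $3\eta$. Consider the step that defines $A$, with slot $i$ and pick $x$. For $o\in D$,
$$\hat\sigma_i(o)\le\hat\sigma_i(x)\le\hat\sigma_i(a_i)+3\eta\le\avg_j\hat\sigma_j(a_j)+3\eta.$$
By accuracy and~\eqref{eq:deriv}, $\sigma_i(o)\le\frac1\ell\int g_A'\,d\nu+5\eta$. By submodularity, the term of $o$ in the lemma is at most $\sigma_i(o)$. Sum over $D$, using $g_A'\ge0$ and $|D|\le\ell\le k$.
\end{proof}

\begin{lemma}\label{lem:key}
In an accurate run, let $D\subseteq O$ consist of items that do not survive. Let $\ell$ be the smallest grid value with $\ell\ge|D|$, and let $B$ be the candidate of the search $(c,\ell)$. For every $R\subseteq O$,
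$$\E_B\big[(1-c)f(R\cup B)+cf(B)\big]\ge\rho_cf(R\cup D)-6\eps\,\opt.$$
\end{lemma}
\begin{proof}
If $\ell=0$, then $D=\emptyset$ and the claim follows from $\rho_c\le1-c$. Otherwise let $A$ be the result of the search. Put $W=f(R\cup D)$, $g=g_A$ and $h(t)=\E f(R\cup A(t/b))$. We have $h\ge g$. Also $h$ is concave, since $h''$ is a non-negative combination of second differences of a submodular function of the slots.

Monotonicity and submodularity give $W-h(t)\le\sum_{o\in D}\E\,\Delta(o,A(t/b))$. Integrate this against $\nu$ and apply Lemma~\ref{lem:local}. Extending the integrals to $[0,\eps]$ costs at most $\eps\,\opt$, because $\omega_c\le1$ and $g'\ge0$. Thus
$$\rho_cW-\int_0^\tau\omega_ch\le\int_0^\tau\omega_cg'+6\eps\,\opt=\alpha g(\tau)+cg(1)+6\eps\,\opt.$$
Since $g(\tau)\le h(\tau)$, Lemma~\ref{lem:jensen} yields $\rho_cW\le(1-c)h(1)+cg(1)+6\eps\,\opt$.

Finally, the average of a submodular function over sets of $j$ slots is concave in $j$, and $A(1/b)$ keeps $\ell$ slots in expectation. By Jensen's inequality, $\E_Bf(R\cup B)\ge h(1)$ and $\E_Bf(B)\ge g(1)$.
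\end{proof}

The weights $1-c$ and $c$ in this lemma, for $c=1/e$, are exactly those of (F2). This is why the post-processing below loses nothing more.

\subsection{The Distributed Approximation Algorithm}\label{sec:post}
The coordinator receives $U$ and some pairs $(B,\ell)$, where $B\subseteq U$ is a candidate. For each pair, it starts from $B$ and runs $k-\ell+d-1$ steps of $\greedy$ on $U$. The resulting set has at most $k+d-1\le(1+\eps)k$ items. If it has more than $k$, the coordinator keeps a uniformly random $k$ of them. It outputs the best set obtained.

Let $D$, $\ell$ and $B$ be as in Lemma~\ref{lem:key}, and let $R\subseteq(O\setminus D)\cap U$. Suppose the coordinator receives $(B,\ell)$. Then $|R|\le k-|D|\le k-\ell+d-1$, so (F1) and (F2) give
\begin{equation}\label{eq:post}
f_k(U)\ge\frac{f(R\cup B)}{1+\eps},\qquad\E f(S)\ge\frac{(1-\frac1e)f(R\cup B)+\frac1ef(B)}{1+\eps},
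\end{equation}
where the expectation is over the coordinator's choices. We apply Lemma~\ref{lem:key} with $c=0$ to the first bound, and with $c=1/e$ to the second.

So to prove Theorem~\ref{thm:main}, it suffices to exhibit, for each $c$, a {\em reference run} of the rule and a set $R$ as above with three properties. Here $D$ is the set of all items of $O$ that do not survive the reference run.
\begin{itemize}
\item[(P1)] With probability $1-O(\eps)$, the run is accurate and its pair $(B,\ell)$ is sent.
\item[(P2)] Given the run and $R$, the slots that form $B$ are uniformly random.
\item[(P3)] Each $o\in O$ lies in $R\cup D$ with probability $1-O(\eps)$.
\end{itemize}
Indeed, (P3) and (F1) give $\E f(R\cup D)\ge(1-O(\eps))\opt$.

\subsection{Multiplicity One}\label{sec:one}
Let $r=\lceil1/\eps\rceil$. Machine $i$ splits $T_i$ into $r$ parts, assigning items independently and uniformly. It runs the rule on each part $P$ with an independent seed. It then computes the set $Q(P)$ of {\em all items of $T_i$} that survive $P$. If $|Q(P)|>2rK$, we say that $P$ {\em overflows}, and $Q(P)$ is replaced by the picks of $P$. The machine outputs the union of the sets $Q(P)$, which has at most $2r^2K=O(k\eps^{-4}\log\frac1\eps)$ items. Machine $1$ also sends all pairs $(B,\ell)$ of its first part, drawn with fresh randomness.

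\begin{lemma}\label{lem:overflow}
Conditioned on $T_i$, some part of machine $i$ overflows with probability at most $\eps$.
\end{lemma}
\begin{proof}
Fix the seed of a part $P$, and reveal $P$ only as needed. At each step, scan $T_i$ in decreasing rank until an item of $P$ is found. The scanned items are exactly the survivors. Each newly scanned item lies in $P$ with probability $1/r$, independently of the past, and at most $K$ scanned items lie in $P$. So an overflow requires at most $K$ successes in $2rK$ trials. By (F3) this has probability at most $e^{-K/4}$. Finally, $re^{-K/4}\le\eps$ since $K\ge8/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let the reference run be that of the first part of machine $1$, and let $R=(O\setminus D)\cap U$. All its picks lie in $U$, so (P1) and (P2) hold.

For (P3), fix $o\in O$ and condition on its machine $i$. If $o\notin R\cup D$, then either a part of machine $i$ overflows, or $o$ survives the reference part but none of the $r$ parts of machine $i$. The first event has probability at most $\eps$. The second is impossible if $i=1$. If $i\ne1$, the $r+1$ parts involved are distinct. After removing $o$, these parts and their seeds are exchangeable, and hence so are the survival indicators of $o$. The probability that one specified indicator is the only nonzero one is at most $1/(r+1)\le\eps$.
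\end{proof}

\subsection{Size $k$}\label{sec:k}
Let $C=\lceil2K/(\eps k)\rceil$. Each machine runs the rule on its whole input, with an independent seed. With probability $1/2$ it is a {\em sampler}, and outputs a uniformly random set of $k$ of its picks (all of them, if there are fewer). Otherwise it chooses one of the $J$ searches uniformly, outputs the candidate $B$, and sends the pair $(B,\ell)$. Either way it outputs at most $k$ items.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $c$. Call a machine {\em right} if it chooses the search that Lemma~\ref{lem:key} prescribes for $c$ and for the items of $O$ that do not survive its run. Whatever the inputs and seeds, each machine independently is a sampler with probability $1/2$, right with probability $1/(2J)$, and neither otherwise. So these types are independent of the inputs and seeds.

Since $m\ge C\ge2J/\eps$, a right machine exists with probability at least $1-\eps$. Let the first one give the reference run, and let $R$ be the set of items of $O\setminus D$ that samplers output. Then (P1) and (P2) hold.

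For (P3), fix $o\in O$. A sampler that holds $o$, and on which $o$ survives, outputs $o$ with probability at least $k/K$. So we can give each machine an independent coin of bias $k/K$ such that any such sampler outputs $o$ whenever its coin is heads. Let $N$ be the number of samplers that hold $o$ and have heads. It is binomial with parameters $C$ and $k/(2K)$.

Condition on the types, the coins and the machines of $o$. The survival indicators of $o$ remain exchangeable across machines. If $o\notin R\cup D$, then $o$ survives on the reference machine and on none of the $N$ samplers. This has probability at most $1/(N+1)$, and $\E[1/(N+1)]\le2K/(kC)\le\eps$.
\end{proof}

{\bf\noindent Remark.} The same lemmas apply to the two-player one-way model of Feldman et al.~\cite{FNSZ23}. Alice runs the rule on her items and sends her picks and candidates, and Bob acts as the coordinator. Take $D$ to be Alice's unpicked items of $O$, and $R=O\setminus D$. This gives a polynomial-time $(\rho-\eps)$-approximation with a message of $O_\eps(k)$ items, compared with $0.514$ in~\cite{FNSZ23}.

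\subsection{Coverage Functions}
A weighted coverage function has the form $f(S)=\sum_u\lambda_u\One[\text{some item of $S$ covers }u]$, with $\lambda_u\ge0$. We still use only value queries.

\begin{theorem}\label{thm:cov}
For weighted coverage functions and all $k,m\ge1$, there is a polynomial-time $(1-1/e-\eps)$-approximate randomized composable core-set of multiplicity $1$ and size $O(k/\eps^5)$.
\end{theorem}
\begin{proof}
Use the algorithm of Subsection~\ref{sec:one}, with $b=\lceil1/\eps\rceil$ and with $\nu$ the unit mass at $t=1$. Now $K=O(k/\eps^3)$. It suffices to replace Lemma~\ref{lem:key} by the bound $h(1)\ge(1-1/e-\eps)f(R\cup D)-5\eps\,\opt$, in the notation of its proof. The case $\ell=0$ is again trivial.

Let $p=1/b$. Lemma~\ref{lem:local} gives
$$h(1)+5\eps\,\opt\ \ge\ h(1)+\sum_{o\in D}\E\,\Delta(o,A(p))-g'(1).$$
Consider an element $u$ covered by exactly $j$ slots of $A$. It contributes $\lambda_ujp(1-p)^{j-1}$ to $g'(1)$, and at least $\lambda_u(1-(1-p)^j)$ to $h(1)$. So its contribution to the right side is non-negative. If $R\cup D$ covers $u$, then the first two terms together receive at least $\lambda_u$ from it. Since $jp(1-p)^{j-1}\le(1-p)^{b-1}\le1/e+\eps$, its contribution is then at least $(1-1/e-\eps)\lambda_u$. Summing over $u$ proves the bound.
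\end{proof}

\section{Conclusion}
For monotone submodular maximization with a cardinality constraint, the optimal core-set factor is $2-\sqrt2$ and the optimal polynomial-time distributed factor is $\rho\approx0.560$. Neither requires duplicating the data. Some questions remain open.
\begin{itemize}
\item With size exactly $k$ and multiplicity one at the same time, we know only that the optimal core-set factor lies between $1/2$ and $2-\sqrt2$, for large $m$. We also do not know whether the size in Theorem~\ref{thm:main}(i) must depend on $\eps$.
\item For coverage functions, the optimal polynomial-time distributed factor lies between $\rho$ and $1-1/e$.
\item We have not determined the optimal factors for three or more rounds, for non-monotone functions, or for matroid constraints.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{BENW15} R.~Barbosa, A.~Ene, H.~L. Nguyen, and J.~Ward. The power of randomization: Distributed submodular maximization on massive datasets. In {\em ICML}, 2015.
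\bibitem{BENW16} R.~Barbosa, A.~Ene, H.~L. Nguyen, and J.~Ward. A new framework for distributed submodular maximization. In {\em FOCS}, 2016.
\bibitem{C95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM}, 42(2), 1995.
\bibitem{FNSZ23} M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. {\em J. ACM}, 2023.
\bibitem{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. {\em SIAM J. Comput.}, 43(2), 2014.
\bibitem{FZT26} S.~Fu, Q.~Zhang, and D.~Tao. A sharp barrier of consistent submodular maximization: Any improvement over $2-\sqrt2$ entails exponential queries or linear recourse. arXiv:2609.09986, 2026.
\bibitem{HMM26} M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, 2026.
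\bibitem{HKMY22} C.-C. Huang, N.~Kakimura, S.~Mauras, and Y.~Yoshida. Approximability of monotone submodular function maximization under cardinality and matroid constraints in the streaming model. {\em SIAM J. Discrete Math.}, 36(1), 2022.
\bibitem{IMMM14} P.~Indyk, S.~Mahabadi, M.~Mahdian, and V.~Mirrokni. Composable core-sets for diversity and coverage maximization. In {\em PODS}, 2014.
\bibitem{KMVV13} R.~Kumar, B.~Moseley, S.~Vassilvitskii, and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. In {\em SPAA}, 2013.
\bibitem{LV19} P.~Liu and J.~Vondr\'ak. Submodular optimization in the MapReduce model. In {\em SOSA}, 2019.
\bibitem{MZ15} V.~Mirrokni and M.~Zadimoghaddam. Randomized composable core-sets for distributed submodular maximization. In {\em STOC}, 2015. Theorem numbers refer to arXiv:1506.06715.
\bibitem{MKSK13} B.~Mirzasoleiman, A.~Karbasi, R.~Sarkar, and A.~Krause. Distributed submodular maximization: Identifying representative elements in massive data. In {\em NIPS}, 2013.
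\bibitem{NWF78} G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher. An analysis of approximations for maximizing submodular set functions, I. {\em Math. Programming}, 14, 1978.
\bibitem{V13} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. {\em SIAM J. Comput.}, 42(1), 2013.
\end{thebibliography}
\end{document}
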